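\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm,thmtools,enumerate}
\usepackage{hyperref,cleveref}

\providecommand{\Perm}{\mathsf{Perm}}
\providecommand{\ind}[1]{\mathbf1\{#1\}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\Ex}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Approximate polymorphisms without flexibility: a linear bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
An issue-by-issue aggregation mechanism is a \emph{polymorphism} if it always turns consistent opinions into a consistent outcome. Alekseev and Filmus showed that approximate polymorphisms are close to exact ones when the consistency predicate is Boolean or \emph{flexible}, with a tower-type bound. It has been conjectured that flexibility is unnecessary, and that the bound can be made polynomial or linear.

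We dispense with flexibility, and obtain a linear bound, in two general settings. The first consists of all predicates with fewer than doubly exponentially many polymorphisms. In the second, the opinions come from an \emph{arbitrary} predicate, and the outcome has to satisfy a Maltsev predicate, such as a system of linear equations over an abelian group.

It follows that the conjecture holds for every predicate once outcomes are allowed to be integer affine combinations. The method also shows that cosystolic expansion stays bounded away from zero under tensor powers, and that nearly perfect correlation in any product space is close to perfect correlation.

The conjecture in full generality remains open. We show that it contains the triangle removal lemma, and so cannot hold with a polynomial bound.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

According to Arrow's theorem, a mechanism which aggregates rankings one pair of candidates at a time must sometimes produce a cycle, unless it is of a trivial form. Kalai~\cite{Kalai} and Mossel~\cite{Mossel12} made this robust: a mechanism which rarely fails is close to one which never fails, however many voters there are. Results of the same kind are known for the doctrinal paradox~\cite{FLMM20} and for classification aggregation~\cite{Filmus26a}. Is this a feature of every aggregation problem?

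An aggregation problem with $m$ issues consists of a finite predicate $P \subseteq \Sigma_1 \times \cdots \times \Sigma_m$ of consistent opinions and a non-empty predicate $Q \subseteq \Delta_1 \times \cdots \times \Delta_m$ of consistent outcomes. We assume that $P$ projects onto each $\Sigma_i$. The classical case is $P = Q$, and the general one is known as the \emph{promise} setting~\cite{BBKO21}.

\begin{definition}[Approximate polymorphism]
Let $\mu$ be a full support distribution on $P$. Functions $f_i\colon \Sigma_i^p \to \Delta_i$, for $i \in [m]$, form a \emph{$\delta$-approximate polymorphism} of $(P,Q)$ if
\[
 \Pr_{x^{(1)},\dots,x^{(p)} \sim \mu}\bigl[\bigl(f_i(x^{(1)}_i,\dots,x^{(p)}_i)\bigr)_{i \in [m]} \notin Q\bigr] \le \delta.
\]
When $\delta = 0$ they form a \emph{polymorphism}. Tuples $f,g$ are \emph{$\epsilon$-close} if $\sum_i \Pr[f_i \neq g_i] \le \epsilon$ in the same experiment.
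\end{definition}

Alekseev and Filmus~\cite{AlekseevFilmus} proved that for every $\epsilon$ there is $\delta$, independent of $p$, such that $\delta$-approximate polymorphisms are $\epsilon$-close to polymorphisms. They need $P = Q$ to be Boolean, or $P$ to be \emph{flexible}: each coordinate can be changed arbitrarily in some tuple of $P$. Their bound is of tower type. They conjectured that the theorem holds for all predicates, and we call this the \emph{stability conjecture}. Filmus~\cite{Filmus26a} restated it, and conjectured further that the bound in their theorem can be made polynomial or linear.

Flexibility fails whenever the opinions satisfy a nontrivial equation, as happens for permutations, quotas, budgets and parity checks. We treat two large families of such problems.

\begin{definition}[Rigidity]
\label{def:rigid}
For non-empty $I \subseteq [m]$, join two tuples of $P$ if they agree on some coordinate in $I$. The connected components of this graph are the \emph{$I$-components} of $P$, and $P$ is \emph{$I$-connected} if there is only one. The pair $(P,Q)$ is \emph{rigid} if $Q$ is finite, and $P$ is $\{i : q_i \neq q'_i\}$-connected for all distinct $q,q' \in Q$.
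\end{definition}

\begin{definition}[Maltsev predicate]
\label{def:maltsev}
An operation $M\colon \Delta^3 \to \Delta$ is \emph{Maltsev} if $M(a,a,b) = M(b,a,a) = b$ for all $a,b$. The predicate $Q$ is \emph{Maltsev} if it is closed under applying Maltsev operations $M_1,\dots,M_m$ coordinatewise. Here the sets $\Delta_i$ may be infinite.
\end{definition}

\begin{theorem}[Main]
\label{thm:main}
Let $\mu$ be a full support distribution on $P$. Suppose that one of the following holds:
\begin{enumerate}[(i)]
\item $(P,Q)$ is rigid. \label{itm:rigid}
\item $Q$ is Maltsev (and $P$ is arbitrary). \label{itm:maltsev}
\end{enumerate}
Then there is a constant $C$ such that for all $p$ and $\delta$, every $\delta$-approximate polymorphism of $(P,Q)$ of arity $p$ is $C\delta$-close to a polymorphism of $(P,Q)$.

In the second case, $C$ depends only on $m$ and on $\min \mu$.
\end{theorem}

The linear dependence is optimal, since a tuple which is $\epsilon$-close to a polymorphism is an $\epsilon$-approximate polymorphism. The first case has a simple meaning.

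\begin{theorem}[Counting polymorphisms]
\label{thm:count}
Let $Q$ be finite. If $(P,Q)$ is rigid then it has $2^{p^{O(1)}}$ polymorphisms of arity $p$. Otherwise it has at least $2^{2^p}$.
\end{theorem}

Thus \emph{the stability conjecture holds, with a linear bound, for every predicate whose number of polymorphisms is not doubly exponential}. We do not need to know what the polymorphisms are. For $m \ge 3$, examples with $P = Q$ include all classifications of $m$ objects into categories of prescribed sizes, and the solutions of $y_1 \cdots y_m = 1$ in any finite group. One of these is the predicate $\Perm_m$ of all permutations, for which \cite{Filmus26a} gives a separate spectral argument, with the bound $O(\delta^{1/4})$ under the uniform distribution.

The second case covers every coset of a subgroup of a product of groups, via $M(a,b,c) = ab^{-1}c$. In particular, it covers every system of linear equations over an abelian group. It makes no assumption about the opinions, and its proof allows each voter to have their own predicate and distribution.

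\subsection{Outline of proof}
\label{sec:intro-outline}

Both cases are proved by induction on the number of voters, in two steps. The first step is a \emph{gap}: if $f$ is $\epsilon_0$-close to a polymorphism, where $\epsilon_0$ is a small constant, then it is $K\delta$-close. The second step shows that $f$ is $\epsilon_0$-close to a polymorphism. Any constant factor lost in the second step is recovered by the first, so nothing accumulates.

The gap comes from hypercontractivity, which says that rare deviations of $f_i$ and $f_j$ seldom coincide. This fails when the issues $i,j$ share information, that is, when $P$ is not $\{i,j\}$-connected. We show that the deviations then concentrate on information shared by a proper subset of the issues. Rigidity forbids such deviations. In the Maltsev case we remove them by induction on $m$.

For the second step, we fix the opinion of a voter in a way which does not increase the error, and correct the restricted mechanism by induction. We do not get to choose that opinion, and the other restrictions could have larger error. So we must reconstruct a polymorphism from \emph{one restriction per voter}. In the rigid case we do this using the Graham--Rothschild theorem. In the Maltsev case we use a \emph{splitting lemma}. It transforms $f$, in boundedly many steps, into a mechanism determined by $(m-1)!$ restrictions. Each step leaves some $f_j$ unchanged, and so is a problem with only $m-1$ issues.

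\subsection{Linear constraints}
\label{sec:intro-linear}

Every predicate $Q$ has an affine relaxation. Let $\mathbb{Z}\Delta_i$ be the group of formal integer combinations of elements of $\Delta_i$. Let $\Aff(Q) \subseteq \prod_i \mathbb{Z}\Delta_i$ consist of the integer combinations of tuples of $Q$ whose coefficients sum to~$1$. This is a coset containing $Q$, so \Cref{thm:main} gives the following.

\begin{corollary}[Affine relaxation]
\label{cor:affine}
For all $P,Q,\mu$, every $\delta$-approximate polymorphism of $(P,Q)$ is $C\delta$-close to a polymorphism of $(P,\Aff(Q))$, where $C$ depends only on $m$ and $\min \mu$.
\end{corollary}

In other words, all linear constraints on the outcome can always be enforced exactly. A flexible predicate has no nontrivial linear constraints, so this complements~\cite{AlekseevFilmus}.

For another application, let $X \subseteq V_0 \times \cdots \times V_k$ be the set of top faces of a finite partite simplicial complex, with a full support distribution $\mu$. The \emph{tensor power} $X^p \subseteq V_0^p \times \cdots \times V_k^p$ is again such a complex. The weight $\|c\|$ of an $r$-cochain $c$ is the probability that $c$ is non-zero on a random $r$-face of a top face drawn from $\mu^p$. Take one issue for each $(r+1)$-subset of $\{0,\dots,k\}$. The cocycle condition on a top face is a linear system, and so \Cref{thm:main} gives:

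\begin{corollary}[Expansion of tensor powers]
\label{cor:cosystolic}
There is $h > 0$, depending only on $k$ and $\min \mu$, such that for all $p$ and $r < k$, every $r$-cochain $c$ on $X^p$ with coefficients in any abelian group satisfies
\[
 \|\mathrm{d}c\| \ge h \cdot \min\{\|c - z\| : \mathrm{d}z = 0\}.
\]
\end{corollary}

The same method works for the circle group. This gives an inverse theorem for $m$-wise correlations close to~$1$, with no connectivity assumption.

\begin{theorem}[Nearly perfect correlation]
\label{thm:correlation}
There is $C$, depending only on $m$ and $\min \mu$, such that the following holds for all $p$. If $f_i\colon \Sigma_i^p \to \mathbb{C}$ satisfy $|f_i| \le 1$ and $|\Ex_{\mu^p} \prod_i f_i| \ge 1-\delta$, then there are $g_i\colon \Sigma_i^p \to \mathbb{C}$ with $|g_i| = 1$ such that $\prod_i g_i$ is constant on $P^p$ and $\sum_i \Ex|f_i - g_i|^2 \le C\delta$.
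\end{theorem}

We also describe the exact solutions. They are polynomials whose coefficients can depend on shared information.

\begin{theorem}[Exact solutions]
\label{thm:exact}
Let $\Gamma$ be an abelian group, and let $f_i\colon \Sigma_i^p \to \Gamma$ satisfy $\sum_i f_i = 0$ on $P^p$. Then $f$ is a sum of solutions $f^I$, for non-empty $I \subseteq [m]$, such that:
\begin{enumerate}[(a)]
\item $f^I_i = 0$ for $i \notin I$.
\item Once the $I$-component of every voter's opinion is fixed, each $f_i^I$ is a sum of functions of fewer than $(|I|-1)!$ voters.
\end{enumerate}
\end{theorem}

\subsection{Limits}
\label{sec:intro-limits}

Call $Q$ \emph{universally linear} if the conclusion of \Cref{thm:main} holds for all $P$ and $\mu$. The Maltsev condition is the right one for this property, in two senses.

\begin{theorem}[Dichotomy]
\label{thm:dichotomy}
The following hold:
\begin{enumerate}[(a)]
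\item A non-empty $Q \subseteq \{0,1\}^m$ is universally linear iff it is an affine subspace of $\mathbb{F}_2^m$.
\item Let $\mathcal{L}$ be a finite set of relations on a finite domain. All non-empty predicates definable from $\mathcal{L}$ using conjunction, equality and existential quantification are universally linear iff some Maltsev operation preserves every relation in $\mathcal{L}$.
\end{enumerate}
\end{theorem}

We do not prove the stability conjecture in full. The next result shows that it covers the promise setting, and that a complete proof must give much weaker bounds than ours.

\begin{theorem}[No polynomial bound]
\label{thm:no-polynomial}
If the stability conjecture holds whenever $P = Q$, then it holds for all finite pairs $(P,Q)$. Moreover, there is a ternary predicate over eight letters for which it fails with $\delta = c\epsilon^C$, whatever the constants $c,C > 0$.
\end{theorem}

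\subsection{Related work}
\label{sec:related-work}

Approximate polymorphisms were introduced by Chase et al.~\cite{CFMMS22}. Besides their general theorem, Alekseev and Filmus~\cite{AlekseevFilmus} prove a linear bound when $P = Q$ is a single parity check, under any full support distribution. This is a special case of \Cref{thm:main}. Exact polymorphisms in the promise setting are studied in~\cite{Filmus26b}. The monotone case of the stability conjecture is a removal lemma for correlated product spaces, a question raised by H\k{a}z{\l}a~\cite{Hazla}.

Earlier soundness results for linear tests concern particular input distributions. They include the linearity test~\cite{BLR}, affine-invariant codes~\cite{KaufmanSudan}, and polynomials over grids~\cite{BSS,ASS}. Austin~\cite{Austin} proved a qualitative stability theorem for zero-sum equations on compact abelian groups with Haar measure, and analyzed their solutions modulo those involving fewer functions. Bhangale et al.~\cite{BKLM} prove inverse theorems in the harder regime of small correlation, for pairwise connected distributions with $m = 3$ and for distributions with no abelian embedding.

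Several of our tools adapt known ideas. The two-step induction is due to Bhattacharyya et al.~\cite{BKSSZ}. Tracking deviations through heavy shared information follows the local minimality method of~\cite{KKL,EvraKaufman}, although tensor powers need not have the strong spectral expansion assumed there. The splitting lemma is a non-linear relative of Kinser's results on tensor powers of quiver representations~\cite{Kinser}. Our Ramsey argument resembles the lower bound for programs over nilpotent groups in~\cite{BST}.

\subsection*{Paper organization}
We prove the gap in \Cref{sec:gap}. The two cases of \Cref{thm:main} are proved in \Cref{sec:rigid,sec:maltsev}, the former section also proving \Cref{thm:count}. We prove \Cref{thm:correlation,thm:exact} in \Cref{sec:linear}, and \Cref{thm:dichotomy,thm:no-polynomial} in \Cref{sec:limits}. Open questions appear in \Cref{sec:discussion}.

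\section{Small deviations}
\label{sec:gap}

Our induction conditions each voter on a different subset of $P$, so we work in a more general setting.

\begin{definition}[Space]
An \emph{$\alpha$-space with $m$ issues} is a product $\Omega = \Omega_1 \times \cdots \times \Omega_p$ of finite probability spaces whose points have mass at least $\alpha$, where each $\Omega_t$ carries equivalence relations $\sim_1,\dots,\sim_m$. For non-empty $I \subseteq [m]$, let $\sim_I$ be the equivalence relation on $\Omega_t$ generated by $\sim_i$ for $i \in I$. We extend it to $\Omega$ coordinatewise, and call its classes \emph{$I$-classes}. The space is \emph{connected} if it is a single $[m]$-class.
\end{definition}

Each $I$-class, with the conditional measure, is again an $\alpha$-space. A function on $\Omega$ is \emph{$I$-invariant on $D \subseteq [p]$} if its value is unchanged when a coordinate $t \in D$ is replaced by a $\sim_I$-equivalent point. This holds iff it is $i$-invariant on $D$ for each $i \in I$. We omit $D$ when $D = [p]$.

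An \emph{assignment} is a tuple $f = (f_1,\dots,f_m)$ in which $f_i\colon \Omega \to \Delta_i$ is $i$-invariant. We write
\[
 \err(f) = \Pr[f(x) \notin Q], \qquad \dist(f,g) = \sum_i \Pr[f_i \neq g_i].
\]
An assignment is \emph{exact} if its error is zero, and $\dist(f)$ is the distance from $f$ to a closest exact assignment. For \Cref{thm:main} we take $\Omega = P^p$ and $\alpha = \min \mu$, with $y \sim_i y'$ if $y_i = y'_i$. Constant assignments with value in $Q$ are exact, so $\dist(f) \le m$. Hence it suffices to prove $\dist(f) = O(\err(f))$ when $\err(f)$ is below a constant $\delta_0$.

Given a \emph{base point} $o \in \Omega$, let $\rho_t v$ be the function obtained from $v$ by substituting $o_t$ for $x_t$. For $D \subseteq [p]$, let
\[
 \partial_D = \{x : x_t = o_t \text{ for some } t \in D\}.
\]
By averaging, we can choose $o$ so that $\err(\rho_t f) \le \err(f)$ for all $t$. Such a base point is \emph{good for $f$}.

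\begin{lemma}
\label{lem:expansion}
There is $\kappa = \kappa(\alpha) > 0$ with the following property. Suppose that an $\alpha$-space is a single $(I \cup J)$-class. If $u,v\colon \Omega \to [0,1]$ are $I$-invariant and $J$-invariant respectively, then $\Ex[uv] \le \max(\Ex u, \Ex v)^{1+\kappa}$.
\end{lemma}
\begin{proof}
On each $\Omega_t$, the joint distribution of the $I$-class and the $J$-class has connected support and atoms of mass at least $\alpha$. Its maximal correlation is therefore at most $\lambda = 1-\alpha^2/2$~\cite[Lemma~2.9]{Mossel10}. Hence the Efron--Stein components satisfy $|\Ex[u_S v_S]| \le \lambda^{|S|} \|u_S\|_2 \|v_S\|_2$.

By hypercontractivity~\cite{DSC}, there is $q \in (1,2)$, depending only on $\alpha$ and $\lambda$, such that $\sum_S \lambda^{2|S|} \|v_S\|_2^2 \le \|v\|_q^2$. Cauchy--Schwarz gives $\Ex[uv] \le \|u\|_2 \|v\|_q \le (\Ex u)^{1/2} (\Ex v)^{1/q}$. Take $\kappa = 1/q - 1/2$.
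\end{proof}

In the next lemma, $w_i$ measures the deviation on issue $i$. The hypothesis says that a deviation confined to the issues in $I$ is paid for by errors.

\begin{lemma}[Gap]
\label{lem:gap}
Let $A \ge 1$ and $K = m^2(Am)^m$. For all $\alpha,\eta,\theta \in (0,1]$ there is $\epsilon_0 > 0$ such that the following holds in every connected $\alpha$-space with $m$ issues.

Let $w_i\colon \Omega \to [0,1]$ be $i$-invariant, with $W := \sum_i \Ex w_i \le \epsilon_0$. Suppose that for every non-empty $I$ and every union $H \neq \Omega$ of $I$-classes,
\begin{equation} \label{eq:local}
 \sum_{i \in I} \Ex[\mathbf1_H w_i] \le A \Bigl(\delta + \sum_{j \notin I} \Ex[\mathbf1_H w_j]\Bigr).
\end{equation}
Then $\sum_i \Ex[w_i \ind{w_i \ge \theta}] \le K\delta + \eta W$.

In particular, if the $w_i$ are $\{0,1\}$-valued then taking $\theta = 1$ and $\eta = 1/2$ gives $W \le 2K\delta$.
\end{lemma}
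\begin{proof}
Let $\eta' = \eta/K$ and $b_1 = 1+1/\theta$. Define $\tau_r$ by $b_r \tau_r^\kappa = \eta'$, and let $b_{r+1} = 1 + 2^m b_r/\tau_r$. Choose $\epsilon_0 < 1/b_m$.

Let $H_{\{i\}} = \{w_i \ge \theta\}$. Given the sets $H_I$ for $|I| = r$, let
\[
 u_r = \sum_i w_i + \sum_{|I| = r} \mathbf1_{H_I}.
\]
For $|J| = r+1$, let $H_J$ be the union of the $J$-classes on which the average of $u_r$ is at least $\tau_r$. Markov's inequality and induction give $\Ex u_r \le b_r W < 1$. Hence $H_I \neq \Omega$ for all $I$. Since $\Omega$ is connected, $H_{[m]} = \emptyset$.

Let $a_r = \max_{|I| = r} \sum_{i \in I} \Ex[\mathbf1_{H_I} w_i]$, so $a_m = 0$. Fix $|I| = r < m$ and $j \notin I$, and put $J = I \cup \{j\}$. On a $J$-class $s$ outside $H_J$, both $\mathbf1_{H_I}$ and $w_j$ have average at most $\Ex[u_r \mid s] < \tau_r$. \Cref{lem:expansion} gives $\Ex[\mathbf1_{H_I} w_j \mid s] \le \tau_r^\kappa \Ex[u_r \mid s]$. Therefore
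\[
 \Ex[\mathbf1_{H_I} w_j] \le \Ex[\mathbf1_{H_J} w_j] + \tau_r^\kappa b_r W \le a_{r+1} + \eta' W.
\]
By \eqref{eq:local}, $a_r \le Am(\delta + \eta' W + a_{r+1})$. Hence $m a_1 \le K(\delta + \eta' W)$, which implies the lemma.
\end{proof}

\section{Rigid predicates}
\label{sec:rigid}

In this section $\Omega = P^p$, and $(P,Q)$ is rigid unless stated otherwise. If $|Q| = 1$ then $\dist(f) \le m \err(f)$ and there is only one polymorphism. So we assume that $|Q| \ge 2$, which makes $\Omega$ connected.

\begin{lemma}
\label{lem:rigid-gap}
There are constants $K,\epsilon_0 > 0$ such that if $g$ is exact and $\dist(f,g) \le \epsilon_0$, then $\dist(f,g) \le K \err(f)$. In particular, distinct exact assignments are at distance more than $\epsilon_0$.
\end{lemma}
\begin{proof}
Let $w_i = \ind{f_i \neq g_i}$. If there is a non-empty union $H \neq \Omega$ of $I$-classes, then $P$ is not $I$-connected. By rigidity, no two distinct tuples of $Q$ agree outside $I$. So wherever $w_i = 1$ for some $i \in I$, either $f(x) \notin Q$ or $w_j = 1$ for some $j \notin I$. This gives \eqref{eq:local} with $A = m$ and $\delta = \err(f)$, and \Cref{lem:gap} applies.
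\end{proof}

Fix $k \ge 1$ such that $m(1-\alpha)^k \le \epsilon_0/2$. The complement of $\partial_D$ has measure at most $(1-\alpha)^{|D|}$, so we obtain:

\begin{lemma}[Uniqueness]
\label{lem:unique}
For any base point, two exact assignments which agree on $\partial_D$, where $|D| = k$, are equal.
\end{lemma}

\subsection{Exact polymorphisms}

\begin{proof}[Proof of \Cref{thm:count}]
Suppose that $(P,Q)$ is rigid, and let $g$ be exact. If $x$ differs from $o$ in at least $k$ coordinates, let $D$ consist of $k$ of them, and fix the coordinates outside $D$ according to $x$. By \Cref{lem:unique}, $g(x)$ is determined by values of $g$ at points closer to $o$. Hence $g$ is determined by its values at the $O(p^k)$ points which differ from $o$ in fewer than $k$ coordinates.

If $(P,Q)$ is not rigid, take distinct $q,q' \in Q$ such that $P$ is not $I$-connected, where $I = \{i : q_i \neq q'_i\}$. There are at least $2^p$ many $I$-classes. Choosing $q$ or $q'$ arbitrarily on each of them gives an exact assignment.
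\end{proof}

The next lemma shows that exact assignments are recurrent. We use the following case of the Graham--Rothschild theorem~\cite{GR}. Suppose that all families of $k$ disjoint non-empty subsets of a set $E$ are colored with a fixed number of colors. If $E$ is large enough, then there are disjoint non-empty $S_1,\dots,S_{k+1} \subseteq E$ such that all families consisting of $k$ disjoint non-empty unions of these sets have the same color.

Write $z^{S \to o}$ for the point obtained from $z$ by replacing $z_t$ with $o_t$ for all $t \in S$.

\begin{lemma}[Recurrence]
\label{lem:recurrence}
For every $N$ there is $p_0$ such that the following holds for $p \ge p_0$. Given exact assignments $g^1,\dots,g^N$ on $P^p$ and points $z,o \in P^p$, there is a non-empty $S \subseteq [p]$ such that $g^n(z^{S \to o}) = g^n(z)$ for all $n$.
\end{lemma}
\begin{proof}
Choose $E \subseteq [p]$ of size at least $p/|P|^2$ on which $(z_t,o_t)$ has a constant value $(a,b)$. Let $S_1,\dots,S_r \subseteq E$ be disjoint non-empty sets, listed in increasing order of their minima. For $y \in P^r$, let $z[y]$ be obtained from $z$ by writing $y_t$ in all coordinates of $S_t$, for each $t$. Each map $y \mapsto g^n(z[y])$ is an exact assignment on $P^r$.

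Color each family of $k$ sets by the resulting $N$ assignments on $P^k$. The number of colors does not depend on $p$. Let $S_1,\dots,S_{k+1}$, in increasing order of minima, be given by the Graham--Rothschild theorem. Fix $n$, and let $h(y,y') = g^n(z[y,y'])$ for $y \in P^k$ and $y' \in P$.

For $t \le k$, replacing $S_t$ by $S_t \cup S_{k+1}$ in the family $S_1,\dots,S_k$ changes neither the order of the minima nor the color. This says that $h(y,y_t) = h(y,a)$ for all $y$. Hence the exact assignments $h(\cdot,b)$ and $h(\cdot,a)$ agree whenever some $y_t$ equals $b$. By \Cref{lem:unique} they agree everywhere. Substituting $y = (a,\dots,a)$ proves the lemma with $S = S_{k+1}$.
\end{proof}

\subsection{Approximate polymorphisms}

\begin{proof}[Proof of \Cref{thm:main}, case (\ref{itm:rigid})]
Let $p_0$ be given by \Cref{lem:recurrence} for $N = 2|P|^k$, and let $p_1 = p_0 + k + 1$. Choose $\delta_0 < \alpha^{p_1}$ such that $2kK\delta_0 \le \alpha \epsilon_0$. We prove by induction on $p$ that if $\delta := \err(f) \le \delta_0$ then $\dist(f) \le K\delta$. If $p \le p_1$ then $f$ is already exact, so let $p > p_1$.

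Choose a base point $o$ which is good for $f$. By induction, on each set $L_t = \{x : x_t = o_t\}$ there is an exact assignment $G^t$ at distance at most $K\delta$ from $f$, with respect to the conditional measure. On $L_s \cap L_t$, the distance between $G^s$ and $G^t$ is at most $2K\delta/\alpha \le \epsilon_0$, so they coincide by \Cref{lem:rigid-gap}. Thus the $G^t$ combine into one function $G$ on $\bigcup_t L_t$.

\smallskip
\textbf{Extending $G$.} Fix $D$ of size $k$. Write points as $(y,z)$, where $y$ consists of the coordinates in $D$. Call $y$ or $z$ \emph{anchored} if it agrees with $o$ in some coordinate. If $y$ is anchored then $G(y,\cdot)$ is an exact assignment, and if $z$ is anchored then $G(\cdot,z)$ is one.

By \Cref{lem:recurrence}, for every $z$ there is an anchored $z'$ such that $G(y,z') = G(y,z)$ for all anchored $y$. Define $g(\cdot,z) = G(\cdot,z')$. By \Cref{lem:unique}, this does not depend on the choice of $z'$. The function $g$ takes values in $Q$ and agrees with $G$ on $\partial_D$, and $g_i$ is $i$-invariant on $D$.

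To check invariance outside $D$, let $z,\tilde z$ differ only in coordinate $t$, where $z_t \sim_i \tilde z_t$. Fixing an anchored $y$, and fixing coordinate $t$ to $z_t$ or $\tilde z_t$, turns $G$ into one of at most $N$ exact assignments. Apply \Cref{lem:recurrence} to all of them. It gives a non-empty $S$, disjoint from $D \cup \{t\}$, such that $z' = z^{S \to o}$ and $\tilde z' = \tilde z^{S \to o}$ are valid choices for $z$ and $\tilde z$. For any $s \in S$ we get
\[
 g_i(\cdot,z) = G^s_i(\cdot,z') = G^s_i(\cdot,\tilde z') = g_i(\cdot,\tilde z).
\]
Therefore $g$ is an exact assignment.

\smallskip
\textbf{Distance.} Since $g = G^t$ on $L_t$ for $t \in D$, we have $\dist(f,g) \le kK\delta + m(1-\alpha)^k \le \epsilon_0$. \Cref{lem:rigid-gap} improves this to $\dist(f,g) \le K\delta$.
\end{proof}

\section{Maltsev outcomes}
\label{sec:maltsev}

The second case of \Cref{thm:main} follows from a statement about general spaces.

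\begin{theorem}
\label{thm:maltsev}
For all $m,\alpha$ there is $C(m,\alpha)$ such that $\dist(f) \le C(m,\alpha) \err(f)$ for every $\alpha$-space with $m$ issues, every non-empty Maltsev predicate $Q$, and every assignment $f$.
\end{theorem}

\subsection{The splitting lemma}
\label{sec:splitting}

Fix a connected space and a base point $o$. In this subsection, $v$ denotes a function from $\Omega$ to any set equipped with a Maltsev operation $M$.

For $D \subseteq [p]$, write points as $(y,z)$ with $y \in \Omega_D := \prod_{t \in D} \Omega_t$. A \emph{$D$-operator} $\Phi$ specifies, for each $y$, a formal expression $\Phi_y$ built using $M$ from variables indexed by $\Omega_D$. It acts by
\[
 (\Phi v)(y,z) = \Phi_y\bigl(v(\cdot,z)\bigr).
\]
For example, $\rho_t$ is a $\{t\}$-operator. The $D$-operators are closed under composition and under pointwise application of $M$. We often use the following immediate fact: \emph{for $t \notin D$, a $D$-operator preserves $I$-invariance on $\{t\}$, and preserves agreement of two functions on $\partial_{\{t\}}$.}

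A $D$-operator is \emph{admissible} if it preserves $i$-invariance on $D$ for every $i$. It then preserves $I$-invariance on $D$ for every $I$. Two admissible $D$-operators are \emph{adjacent} if for some $j \in [m]$, they agree on all functions which are $j$-invariant on $D$.

We need two basic operators. The first one interpolates from $\partial_D$. Order $D$ arbitrarily, and define
\[
 B_{\{t\}} v = \rho_t v, \qquad B_{D \cup \{t\}} v = M(B_D v, \rho_t B_D v, \rho_t v).
\]
The operator $B_D$ is admissible. It is built from the functions $\rho_t v$, for $t \in D$, so $B_D v$ depends only on $v|_{\partial_D}$. Moreover,
\begin{equation} \label{eq:boundary}
 B_D v = v \text{ on } \partial_D.
\end{equation}
Indeed, in the recursion the first two arguments of $M$ agree when $x_t = o_t$, and by induction the last two agree on $\partial_D$.

The second operator transports values along paths. It need not be admissible.

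\begin{lemma}
\label{lem:transport}
Let $I$ be non-empty, $j \notin I$, and $t \in [p]$. There is a $\{t\}$-operator $R = R^t_{I,j}$ such that, with invariance referring to coordinate $t$:
\begin{enumerate}[(a)]
\item $Rv$ is $I$-invariant, and agrees with $v$ when $x_t = o_t$.
\item If $v$ is $I$-invariant then $Rv = v$.
\item If $v$ is $j$-invariant then $Rv$ is $(I \cup \{j\})$-invariant.
\end{enumerate}
\end{lemma}
\begin{proof}
We suppress the other coordinates. Choose a root in each class of $\sim_{I \cup \{j\}}$ on $\Omega_t$, with $o_t$ one of the roots. For each class $c$ of $\sim_I$, choose a walk $\omega_0,\dots,\omega_n$ from a root to a point of $c$, each of whose steps is labeled as an $I$-step or a $j$-step, and stays within a class of the corresponding relation. For the class of $o_t$, use the walk of length zero.

Let $a_0 = v(\omega_0)$. On an $I$-step let $a_s = a_{s-1}$, and on a $j$-step let $a_s = M(a_{s-1}, v(\omega_{s-1}), v(\omega_s))$. Define $Rv = a_n$ on $c$. Then (a) is clear. If $v$ is $I$-invariant then $a_s = v(\omega_s)$ for all $s$, giving (b). If $v$ is $j$-invariant then $a_s = a_0$ for all $s$, giving (c).
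\end{proof}

\begin{lemma}[Splitting]
\label{lem:splitting}
Let $1 \le r \le m$ and $|D| = (m-r)!$. There is a sequence $\id = \Phi_0,\Phi_1,\dots,\Phi_\ell = T$ of admissible $D$-operators, with consecutive ones adjacent and $\ell$ bounded in terms of $m$, such that:
\begin{center}
$(\ast)$\quad if $|I| \ge r$, and $v,v'$ are $I$-invariant on $D$ and agree on $\partial_D$, then $Tv = Tv'$.
\end{center}
\end{lemma}
\begin{proof}
We use downward induction on $r$. If $r = m$ then $D = \{t\}$. By connectivity, an $[m]$-invariant function on $D$ does not depend on $x_t$, so $T = \id$ works.

Let $r < m$ and $e = m-r$. Partition $D$ into sets $D_1,\dots,D_e$ of size $(m-r-1)!$. Let $T_k$ be the $D_k$-operator given by the lemma for $r+1$, and let $T^* = T_e \cdots T_1$. Composing the sequence for $T_k$ on the right with the admissible operator $T_{k-1} \cdots T_1$ preserves adjacency. Concatenating these sequences links $\id$ to $T^*$.

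\smallskip
\textbf{Isolating one set of issues.} For $|I| = r$, write $[m] \setminus I = \{j_1,\dots,j_e\}$. Let $R_k$ be the composition of the operators $R^t_{I,j_k}$ over $t \in D_k$, and let
\[
 S_I = (T_e R_e) \cdots (T_1 R_1).
\]
We claim that:
\begin{enumerate}[(1)]
\item $S_I v$ is $I$-invariant on $D$, for every $v$.
\item If $v$ is $I$-invariant on $D$ then $S_I v = T^* v$.
\item If $j \notin I$, and $v,v'$ are $j$-invariant on $D$ and agree on $\partial_D$, then $S_I v = S_I v'$.
\end{enumerate}
For (1), $R_k$ creates $I$-invariance on $D_k$, and all later factors preserve it. For (2), every intermediate function is $I$-invariant on $D$, so each $R_k$ acts as the identity.

For (3), let $j = j_k$. The factors before $R_k$ act on other coordinates. After applying them, the two functions are still $j$-invariant on $D_k$ and agree on $\partial_{D_k}$. By \Cref{lem:transport}, after applying $R_k$ they are $(I \cup \{j\})$-invariant on $D_k$, and still agree on $\partial_{D_k}$. Property $(\ast)$ of $T_k$ then makes them equal.

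\smallskip
\textbf{Removing all sets of size $r$.} Enumerate the $r$-subsets of $[m]$ as $I_1,\dots,I_N$. Define $U_0 = T^*$ and
\[
 U_n v = M(U_{n-1} v,\; S_{I_n} v,\; S_{I_n} B_D v).
\]
Suppose that $v$ is $j$-invariant on $D$. If $j \in I_n$ then by (1) and induction on $n$, all three arguments are $j$-invariant on $D$. If $j \notin I_n$ then (3) and \eqref{eq:boundary} show that the last two arguments are equal, so
\begin{equation} \label{eq:unchanged}
 U_n v = U_{n-1} v.
\end{equation}
Hence $U_n$ is admissible. Since $I_n \neq [m]$, it is adjacent to $U_{n-1}$. Put $T = U_N$.

It remains to verify $(\ast)$. Let $v$ be $I$-invariant on $D$, where $|I| \ge r$. Whenever $I_n \neq I$ there is $j \in I \setminus I_n$, and so \eqref{eq:unchanged} holds. If $|I| > r$, it follows that $Tv = T^* v$. This depends only on $v|_{\partial_D}$, by property $(\ast)$ of $T_1$. If $I = I_n$ then $U_{n-1} v = T^* v = S_I v$ by (2). Hence $Tv = U_n v = S_I B_D v$, which again depends only on $v|_{\partial_D}$.
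\end{proof}

\subsection{Approximate polymorphisms}

We prove \Cref{thm:maltsev} by induction on $m$. For $m = 1$, replace every value outside $Q$ by a fixed value in $Q$. Now let $m \ge 2$, and let $C' \ge 1$ be a constant which works for fewer than $m$ issues. Both $\err(f)$ and $\dist(f)$ are averages over the $[m]$-classes, so we may assume that $\Omega$ is connected.

The induction hypothesis enters through the next lemma. Write $(f_I,g_{-I})$ for the assignment which follows $f$ on $I$ and $g$ elsewhere.

\begin{lemma}
\label{lem:transfer}
Let $\emptyset \neq I \subsetneq [m]$, let $H$ be a union of $I$-classes, let $f$ be an assignment, and let $g$ be exact. There is an exact $g'$ which differs from $g$ only on issues in $I$ and at points of $H$, such that
\[
 \sum_{i \in I} \Pr[H \text{ and } g'_i \neq f_i] \le C' \Pr[H \text{ and } (f_I,g_{-I}) \notin Q].
\]
\end{lemma}
\begin{proof}
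Let $Q' \subseteq \prod_{i \in I} \Delta_i^2$ consist of all $((a_i,b_i))_{i \in I}$ such that $(a,c) \in Q$ and $(b,c) \in Q$ for some $c \in \prod_{j \notin I} \Delta_j$. This is a non-empty Maltsev predicate with $|I|$ issues. The assignment $((f_i,g_i))_{i \in I}$ satisfies $Q'$ wherever $(f_I,g_{-I}) \in Q$.

Apply the induction hypothesis on each $I$-class in $H$, obtaining an exact assignment $((a_i,b_i))_{i \in I}$ for $Q'$. On $H$, put $g'_i = M_i(a_i,b_i,g_i)$ for $i \in I$. Since $H$ is a union of $I$-classes, $g'_i$ is $i$-invariant. At any $x \in H$, applying the Maltsev operations to $(a(x),c)$, $(b(x),c)$ and $g(x)$ yields $g'(x)$, so $g'$ is exact. Finally, $g'_i = f_i$ wherever $(a_i,b_i) = (f_i,g_i)$.
\end{proof}

\begin{lemma}
\label{lem:maltsev-gap}
There are $K,\epsilon_0 > 0$, depending only on $m$ and $\alpha$, such that $\dist(f) \le \epsilon_0$ implies $\dist(f) \le K\err(f)$.
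\end{lemma}
\begin{proof}
Let $g$ be a closest exact assignment, and let $w_i = \ind{f_i \neq g_i}$. The assignment $g'$ of \Cref{lem:transfer} is no closer to $f$ than $g$ is. Therefore
\[
 \sum_{i \in I} \Ex[\mathbf1_H w_i] \le C' \Pr[H \text{ and } (f_I,g_{-I}) \notin Q] \le C' \Bigl(\err(f) + \sum_{j \notin I} \Ex[\mathbf1_H w_j]\Bigr).
\]
This is \eqref{eq:local}, which is vacuous for $I = [m]$. Apply \Cref{lem:gap}.
\end{proof}

\begin{lemma}
\label{lem:step}
If assignments $f,h$ satisfy $f_j = h_j$ for some $j$, then $\dist(f) \le (C'+1)(\dist(h) + \err(f))$.
\end{lemma}
\begin{proof}
Let $g$ be a closest exact assignment to $h$, so $\Pr[f_j \neq g_j] \le \dist(h)$. Apply \Cref{lem:transfer} with $I = [m] \setminus \{j\}$ and $H = \Omega$. The resulting $g'$ satisfies $\dist(f,g') \le \dist(h) + C'(\err(f) + \dist(h))$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:maltsev}]
Let $d = (m-1)!$. For a constant $\delta_0 < \alpha^d$ to be chosen, we prove by induction on $p$ that in every connected $\alpha$-space, $\delta := \err(f) \le \delta_0$ implies $\dist(f) \le K\delta$. If $p \le d$ then $f$ is exact. Otherwise, choose a base point which is good for $f$ and a set $D$ of size $d$. Let $\Phi_0,\dots,\Phi_\ell = T$ be given by \Cref{lem:splitting} with $r = 1$.

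An admissible $D$-operator $\Phi$ acts on assignments issue by issue, using $M_i$ on issue $i$. If $f(\cdot,z)$ takes values in $Q$ then so does $(\Phi f)(\cdot,z)$. Hence $\err(\Phi f) \le \alpha^{-d} \delta$.

By induction on $p$, for each $t \in D$ there is an exact $G^t$ with $\dist(\rho_t f, G^t) \le K\delta$. By $(\ast)$ and \eqref{eq:boundary} we have $Tf = TB_D f$. The right-hand side is built from the assignments $\rho_t f$ using the Maltsev operations and admissible $D$-operators. Replacing each $\rho_t f$ by $G^t$ in this expression gives an exact assignment. On issue $i$, it agrees with $Tf$ at $(y,z)$ unless $G^t_i(\cdot,z) \neq (\rho_t f_i)(\cdot,z)$ for some $t \in D$. Therefore
\[
 \dist(\Phi_\ell f) \le \alpha^{-d} d K \delta.
\]

The assignments $\Phi_{n-1} f$ and $\Phi_n f$ coincide on some issue, so \Cref{lem:step} gives
\[
 \dist(\Phi_{n-1} f) \le (C'+1)\bigl(\dist(\Phi_n f) + \alpha^{-d} \delta\bigr).
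\]
Iterating, $\dist(f) \le L\delta$, where $L$ depends only on $m$ and $\alpha$. Choose $\delta_0 \le \epsilon_0/L$. Then \Cref{lem:maltsev-gap} gives $\dist(f) \le K\delta$, completing the induction.
\end{proof}

\section{Linear equations}
\label{sec:linear}

In this section all $f_i$ take values in one abelian group, and $f$ is exact if $\sum_i f_i = 0$. With $M(a,b,c) = a-b+c$, a $D$-operator is an integer matrix indexed by $\Omega_D$. Let $d = (m-1)!$.

\begin{lemma}
\label{lem:linear-splitting}
In a connected $\alpha$-space with a base point, let $|D| = d$ and $N_D = \prod_{t \in D} (1-\rho_t)$. There are integer matrices $\Psi_1,\dots,\Psi_m$ indexed by $\Omega_D$, with entries bounded in terms of $m$ and $\alpha$, such that each $\Psi_j$ maps assignments to assignments, $\Psi_j f_j = 0$, and $N_D f = \sum_j \Psi_j f$ for every assignment $f$.
\end{lemma}
\begin{proof}
The assignment $N_D f$ vanishes on $\partial_D$, so $T N_D f = 0$ by \Cref{lem:splitting}. Hence $N_D f = \sum_n (\Phi_{n-1} - \Phi_n) N_D f$. Group the terms according to an issue $j$ witnessing adjacency. Since $|\Omega_t| \le 1/\alpha$, there are only finitely many possibilities for the equivalence relations and base point on $\Omega_D$, which bounds the entries.
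\end{proof}

We also note that
\begin{equation} \label{eq:telescope}
 1 - N_D = \sum_{t \in D} \Theta_t \rho_t, \qquad \text{where } \Theta_t = \prod_{s \in D,\, s < t} (1-\rho_s),
\end{equation}
and that $\Theta_t \rho_t v$ does not depend on $x_t$.

\subsection{Exact polymorphisms}

\begin{proof}[Proof of \Cref{thm:exact}]
We prove the statement for all spaces by induction on $m$. If $m = 1$ then $f = 0$. Otherwise we treat each $[m]$-class separately, so assume that the space is connected. Write $f = \sum_{S \subseteq [p]} f^{(S)}$, where $f^{(S)} = \prod_{t \in S} (1-\rho_t) \prod_{t \notin S} \rho_t \, f$. Each $f^{(S)}$ is exact and depends only on the coordinates in $S$.

The terms with $|S| < d$ make up $f^{[m]}$. If $|S| \ge d$, choose $D \subseteq S$ of size $d$. Then $f^{(S)} = N_D f^{(S)} = \sum_j \Psi_j f^{(S)}$. The $j$'th term is exact and vanishes on issue $j$, so the induction hypothesis applies to it.
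\end{proof}

\subsection{Approximate polymorphisms}

Let the group be $\mathbb{R}$ or $\mathbb{T} = \mathbb{R}/\mathbb{Z}$, and let $|a|$ be the distance from $a$ to zero. In this subsection we redefine
\[
 \err(f) = \Ex\Bigl|\sum_i f_i\Bigr|^2, \qquad \dist(f,g) = \sum_i \Ex|f_i - g_i|^2.
\]
Implied constants depend only on $m$ and $\alpha$. The operators $\Psi_j$ and $\Theta_t$ increase these quantities by at most a constant factor.

\begin{theorem}
\label{thm:circle}
For both $\mathbb{R}$ and $\mathbb{T}$, every assignment on an $\alpha$-space satisfies $\dist(f) = O(\err(f))$.
\end{theorem}
\begin{proof}
We use induction on $m$. The case $m = 1$ is trivial, and as before we may assume that the space is connected. Let $C' \ge 1$ work for fewer than $m$ issues. Since $\Psi_j f$ vanishes on issue $j$,
\begin{equation} \label{eq:pieces}
 \dist(\Psi_j f) = O(\err(f)).
\end{equation}

The theorem also holds when $p \le d$. In that case the map $f \mapsto \sum_i f_i$ is one of finitely many integer matrices, and the measure is within a constant factor of the counting measure. The Smith normal form reduces the claim to multiplication by a single integer $n$. If $n \neq 0$, the distance from $a$ to its kernel is at most $|na|$.

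\smallskip
\textbf{The real line.} Let $E_S$ be the Efron--Stein projections, which preserve assignments and exactness. By orthogonality, it suffices to treat assignments satisfying $f = E_S f$, and we may apply $E_S$ to the exact assignment which we find. If $|S| \le d$ then we are in the case just treated. Otherwise choose $D \subseteq S$ of size $d$. By \eqref{eq:telescope}, $E_S(1-N_D) f = 0$. Hence $f = \sum_j E_S \Psi_j f$, and \eqref{eq:pieces} completes the proof. Denote the resulting constant by $C_{\mathbb{R}} \ge 1$.

\smallskip
\textbf{The gap on the circle.} Let $\delta = \err(f)$. Subtracting a closest exact assignment, we may assume that zero is closest. Let $w_i = |f_i|^2$ and $W = \sum_i \Ex w_i = \dist(f)$.

Let $I \subsetneq [m]$, and let $H$ be a union of $I$-classes. An exact solution for the issues in $I$ on $H$, extended by zero, is an exact assignment. So minimality and the induction hypothesis give
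\[
 \sum_{i \in I} \Ex[\mathbf1_H w_i] \le C' \Ex\Bigl[\mathbf1_H \Bigl|\sum_{i \in I} f_i\Bigr|^2\Bigr] \le mC' \Bigl(\delta + \sum_{j \notin I} \Ex[\mathbf1_H w_j]\Bigr).
\]
Apply \Cref{lem:gap} with $\theta = 1/(4m^2)$ and $\eta = 1/(2m^4 C_{\mathbb{R}})$, and suppose that $W \le \epsilon_0$.

Lift $f_i$ to $\tilde f_i$ with values in $[-1/2,1/2)$. Where all $w_i$ are below $\theta$, we have $|\sum_i \tilde f_i| = |\sum_i f_i|$. Elsewhere $|\sum_i \tilde f_i|^2 \le m^2/4 = m^4 \theta$. Thus $\err(\tilde f) \le \delta + m^4(K\delta + \eta W)$. A real exact assignment remains exact modulo~$1$, so
\[
 W \le C_{\mathbb{R}} \err(\tilde f) \le C_{\mathbb{R}} (1 + m^4 K) \delta + W/2.
\]
Hence $\dist(f) \le \epsilon_0$ implies $\dist(f) \le K'\delta$, for a constant $K'$.

\smallskip
\textbf{Induction on $p$.} We show that $\delta \le \delta_0$ implies $\dist(f) \le K'\delta$. If $p > d$, choose a base point which is good for $f$, and write
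\[
 f = \sum_j \Psi_j f + \sum_{t \in D} \Theta_t \rho_t f.
\]
By \eqref{eq:pieces} and induction on $p$, each of the $m+d$ terms is at distance $O(\delta)$ from an exact assignment. So $\dist(f) = O(\delta)$, and we already know this for $p \le d$. For small enough $\delta_0$ the bound is at most $\epsilon_0$, and the gap improves it to $K'\delta$. Errors above $\delta_0$ are handled by $\dist(f) \le m$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:correlation}]
After rotating $f_1$, we may assume that $\Ex \prod_i f_i$ is real and non-negative. Write $f_i = |f_i| u_i$, where $u_i = e^{2\pi \sqrt{-1}\, \phi_i}$ and $\phi_i$ takes values in $\mathbb{T}$. Since $\Ex[1 - \prod_i |f_i|] \le \delta$, we have $\Ex|f_i - u_i|^2 \le \delta$ and $\Ex|\prod_i f_i - \prod_i u_i|^2 \le \delta$. Also $\Ex|1 - \prod_i f_i|^2 \le 2\delta$. Hence $\Ex|1 - \prod_i u_i|^2 \le 6\delta$, and so $\err(\phi) = O(\delta)$. Apply \Cref{thm:circle} to $\phi$, and exponentiate.
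\end{proof}

\section{Lower bounds}
\label{sec:limits}

Say that $Q$ \emph{contains a corner} if there are disjoint non-empty $I,J \subseteq [m]$, tuples $a,a'$ indexed by $I$, and tuples $b,b'$ indexed by $J$, such that $(a,b),(a',b),(a,b')$ extend to tuples of $Q$ while $(a',b')$ does not.

\begin{lemma}
\label{lem:corner}
A predicate which contains a corner is not universally linear.
\end{lemma}
\begin{proof}
An opinion is a uniformly random pair of bits $(s,t)$. The issues in $I$ record $s$, those in $J$ record $t$, and the rest record both. Given a profile $s,t \in \{0,1\}^p$, the issues in $I$ output $a'$ if $s = 0^p$ and $a$ otherwise. The issues in $J$ output $b'$ if $t = 0^p$ and $b$ otherwise. The remaining issues output a completion to a tuple of $Q$, when there is one.

The error is $4^{-p}$. Any polymorphism must change an output of an issue in $I$ at $s = 0^p$, or of an issue in $J$ at $t = 0^p$. So its distance is at least $2^{-p}$.
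\end{proof}

\begin{proof}[Proof of \Cref{thm:dichotomy}]
In both parts, the ``if'' direction follows from \Cref{thm:main}. For (b), if no Maltsev operation preserves $\mathcal{L}$ then some predicate definable from $\mathcal{L}$ contains a corner~\cite{DyerRicherby}, and \Cref{lem:corner} applies.

For (a), we show by induction on $m$ that a predicate $Q \subseteq \{0,1\}^m$ with no corner is affine or empty. This is clear for $m = 1$. Let $Q_c = \{y : (c,y) \in Q\}$. A corner in $Q_0$, $Q_1$ or $Q_0 \cup Q_1$ gives a corner in $Q$, so all three are affine or empty. If $Q_0 = Q_1$, or one of them is empty, we are done. If $\emptyset \neq Q_c \subsetneq Q_{1-c}$ then $Q$ has a corner with $I = \{1\}$. Otherwise $Q_0,Q_1$ are proper affine subspaces covering the affine space $Q_0 \cup Q_1$. They are then complementary hyperplanes in it, and $Q$ is the graph of an affine function.
\end{proof}

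\begin{proof}[Proof of \Cref{thm:no-polynomial}]
Given $(P,Q)$ and $\mu$, consider the predicate $P \times Q$, whose $i$'th alphabet is $\Sigma_i \times \Delta_i$. Give it the product of $\mu$ and the uniform distribution on $Q$. If $f$ is a $\delta$-approximate polymorphism of $(P,Q)$, then $F_i(x,y) = (x_1,f_i(x))$ is a $\delta$-approximate polymorphism of $P \times Q$.

Suppose that $F$ is $\epsilon$-close to a polymorphism $G$. For each fixed profile $y \in Q^p$, the second components of $G$ form a polymorphism of $(P,Q)$. For some $y$, this polymorphism is $\epsilon$-close to $f$. Thus any bound for $P \times Q$ implies the same bound for $(P,Q)$.

Now let $P = \{((b,c),(a,c),(a,b)) : a,b,c \in \{0,1\}\}$ with the uniform distribution, and let $Q = \{0,1\}^3 \setminus \{(1,1,1)\}$. An assignment is a tripartite graph with parts of size $n = 2^p$, and its error is its density of triangles. So the conjecture for this pair is the triangle removal lemma. For small $\epsilon$ and large $n$, Ruzsa and Szemer\'edi~\cite{RS} construct such graphs with more than $\epsilon n^2$ edge-disjoint triangles and triangle density $\epsilon^{\Omega(\log(1/\epsilon))}$. Hence there is no polynomial bound for $P \times Q$, whose alphabets have eight letters.
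\end{proof}

\section{Discussion}
\label{sec:discussion}

The stability conjecture remains open for predicates which are not flexible, have many polymorphisms, and impose non-linear constraints on the outcome. By \Cref{cor:affine}, what is missing is a rounding step. We can always find a nearby mechanism whose outcome is an integer affine combination of consistent outcomes, and we would like one whose outcome is consistent. \Cref{thm:no-polynomial} shows that this step must incur a superpolynomial loss.

One possible route is an analog of \Cref{thm:correlation} for small correlations. We expect the obstructions to independence to be built from solutions like those in \Cref{thm:exact}, together with low-degree functions and their nilpotent analogs. Already for linear predicates, such a statement would include inverse theorems for directional Gowers norms.

\medskip

Our constants are large. In the rigid case they involve Graham--Rothschild numbers, and depend on $Q$. We do not know whether this dependence can be removed, as it can in the Maltsev case. It would also be interesting to determine the pairs $(P,Q)$ which admit a linear bound. A natural first step is a common generalization of the two cases of \Cref{thm:main}.

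\begin{thebibliography}{99}

\bibitem{AlekseevFilmus} Y.~Alekseev and Y.~Filmus. Approximate polymorphisms of predicates. arXiv:2506.12155, 2025.

\bibitem{ASS} P.~Amireddy, S.~Srinivasan, and M.~Sudan. Low-degree testing over grids. In \emph{RANDOM}, 2023.

\bibitem{Austin} T.~Austin. Partial difference equations over compact Abelian groups, I: modules of solutions. arXiv:1305.7269, 2013.

\bibitem{BSS} M.~Bafna, S.~Srinivasan, and M.~Sudan. Local decoding and testing of polynomials over grids. \emph{Random Structures Algorithms}, 57, 2020.

\bibitem{BST} D.~A.~M. Barrington, H.~Straubing, and D.~Th\'erien. Non-uniform automata over groups. \emph{Inform. and Comput.}, 89, 1990.

\bibitem{BBKO21} L.~Barto, J.~Bul\'in, A.~Krokhin, and J.~Opr\v{s}al. Algebraic approach to promise constraint satisfaction. \emph{J. ACM}, 68, 2021.

\bibitem{BKLM} A.~Bhangale, S.~Khot, Y.~P. Liu, and D.~Minzer. On approximability of satisfiable $k$-CSPs: VI and VII. Preprints, 2024.

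\bibitem{BKSSZ} A.~Bhattacharyya, S.~Kopparty, G.~Schoenebeck, M.~Sudan, and D.~Zuckerman. Optimal testing of Reed--Muller codes. In \emph{FOCS}, 2010.

\bibitem{BLR} M.~Blum, M.~Luby, and R.~Rubinfeld. Self-testing/correcting with applications to numerical problems. \emph{J. Comput. System Sci.}, 47, 1993.

\bibitem{CFMMS22} G.~Chase, Y.~Filmus, D.~Minzer, E.~Mossel, and N.~Saurabh. Approximate polymorphisms. In \emph{STOC}, 2022.

\bibitem{DSC} P.~Diaconis and L.~Saloff-Coste. Logarithmic Sobolev inequalities for finite Markov chains. \emph{Ann. Appl. Probab.}, 6, 1996.

\bibitem{DyerRicherby} M.~Dyer and D.~Richerby. An effective dichotomy for the counting constraint satisfaction problem. \emph{SIAM J. Comput.}, 42, 2013.

\bibitem{EvraKaufman} S.~Evra and T.~Kaufman. Bounded degree cosystolic expanders of every dimension. In \emph{STOC}, 2016.

\bibitem{Filmus26a} Y.~Filmus. Classification aggregation: a quantitative impossibility theorem. arXiv:2605.17136, 2026.

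\bibitem{Filmus26b} Y.~Filmus. Triviality of promise polymorphisms. arXiv:2607.27057, 2026.

\bibitem{FLMM20} Y.~Filmus, N.~Lifshitz, D.~Minzer, and E.~Mossel. AND testing and robust judgement aggregation. In \emph{STOC}, 2020.

\bibitem{GR} R.~L. Graham and B.~L. Rothschild. Ramsey's theorem for $n$-parameter sets. \emph{Trans. Amer. Math. Soc.}, 159, 1971.

\bibitem{Hazla} J.~H\k{a}z{\l}a. On arithmetic progressions in symmetric sets in finite field model. arXiv:1811.09947, 2018.

\bibitem{Kalai} G.~Kalai. A Fourier-theoretic perspective on the Condorcet paradox and Arrow's theorem. \emph{Adv. in Appl. Math.}, 29, 2002.

\bibitem{KKL} T.~Kaufman, D.~Kazhdan, and A.~Lubotzky. Isoperimetric inequalities for Ramanujan complexes and topological expanders. \emph{Geom. Funct. Anal.}, 26, 2016.

\bibitem{KaufmanSudan} T.~Kaufman and M.~Sudan. Algebraic property testing: the role of invariance. In \emph{STOC}, 2008.

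\bibitem{Kinser} R.~Kinser. The rank of a quiver representation. \emph{J. Algebra}, 320, 2008.

\bibitem{Mossel10} E.~Mossel. Gaussian bounds for noise correlation of functions. \emph{Geom. Funct. Anal.}, 19, 2010.

\bibitem{Mossel12} E.~Mossel. A quantitative Arrow theorem. \emph{Probab. Theory Related Fields}, 154, 2012.

\bibitem{RS} I.~Z. Ruzsa and E.~Szemer\'edi. Triple systems with no six points carrying three triangles. In \emph{Combinatorics (Keszthely, 1976)}, vol.~II. North-Holland, 1978.

\end{thebibliography}

\end{document}
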